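\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Fp{{\mathbb F}_p}
\def\U{\mathscr U}
\def\K{\mathcal K}
\def\Nil{{\mathcal N}il}
\def\id{\mathrm{Id}}
\def\map{\mathrm{map}}
\def\Tot{\mathrm{Tot}}
\def\Tor{\mathrm{Tor}}
\def\Sym{\mathrm{Sym}}
\def\ce{\mathrm{cr}}

\begin{document}
\title[Non-realization without nilpotence]{Non-realization results without
nilpotence, and for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

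\begin{abstract}
Nguyen, Gaudens, Powell and Schwartz showed that nilpotent mod-$p$ cohomology of
a space is locally finite if its profile functions grow slowly enough. We extend
this in two ways, at every prime and for arbitrary connected spaces.

First, nilpotence is weakened to finiteness of the transcendence degree. Without
even this hypothesis, the only obstruction to local finiteness of the
indecomposables is a cohomologically non-trivial map from an Eilenberg--MacLane
space. Second, we prove the conjecture of these authors on indecomposables of
bounded profile, in a stronger form, when the cohomology is a complete
intersection. This is deduced from a result on derived indecomposables which
holds for all spaces. The conjecture is not settled in general.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and write $H^*X$ for the mod-$p$ cohomology of a space $X$; it
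belongs to the category $\K$ of unstable algebras over the Steenrod algebra. The
category $\U$ of unstable modules carries the Krull filtration
$\U_0\subset\U_1\subset\cdots$, which starts with the locally finite modules.
Each $M\in\U$ also has a nilpotent filtration, with quotients $\Sigma^iR_iM$ where
$R_iM$ is reduced \cite{S94}. Kuhn's profile function is
$$
w_M\colon\N\to\N\cup\{\infty\},\qquad w_M(i):=\inf\{n \mid R_iM\in\U_n\}.
$$
For a connected space, $w_X$ and $q_X$ denote the profiles of $H^*X$ and of its
module of indecomposables $QH^*X$. Throughout, \emph{bounded} means bounded
above, and $[f](i):=\max_{j\leq i}f(j)$.

Kuhn conjectured in \cite{K95} that $H^*X$ is locally finite whenever it lies in
some $\U_n$, and Gaudens and Schwartz proved this at all primes \cite{GS13}. Their
theorem was refined as follows, for $p$-complete spaces such that $T_VH^*X$ is
$1$-connected and of finite type for all $V$, where $T_V$ is Lannes' functor.

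\begin{thm}\cite{NGPS}\label{thm:old}
Suppose that $\tilde H^*X$ is nilpotent. If $q_X\leq\id$, or if $w_X-\id$ is
bounded, then $H^*X\in\U_0$.
\end{thm}

The condition on $q_X$ leaves no room for an additive constant, and even the
following was left open.

\begin{conj}\cite{NGPS}\label{conj}
If $\tilde H^*X$ is nilpotent and $q_X$ is bounded, then $H^*X\in\U_0$.
\end{conj}

This paper removes the nilpotence hypothesis from Theorem \ref{thm:old}, and it
allows the additive constant for complete intersections. No finiteness
hypothesis is imposed on $X$. For this reason, maps into $X$ are always
understood as maps into its $p$-profinite completion (see Section
\ref{sect:maps}); this makes no difference if $X$ is $1$-connected and
$p$-complete, with $H^*X$ of finite type.

Three further profile functions are needed. Write $B:=B\Z/p$. For a connected
$K\in\K$, let $K_V$ be the component of $T_VK$ at the trivial map $K\to H^*BV$,
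and let $L_jK\in\U$ be the $j$th derived functor of the indecomposables, so that
$L_0K=QK$. With the convention $\sup\emptyset=0$, set
\begin{align*}
v_X(i)&:=\text{the polynomial degree of the functor }V\mapsto (H^*X)_V^{\,i},\\
h_X(i)&:=\sup\{k\geq1\mid[\Sigma^iB^{\wedge k},X]\neq0\}\quad(i\geq1),\qquad h_X(0):=0,\\
\ell_X(i)&:=\sup\nolimits_{j\geq0}\,[w_{L_jH^*X}](i+j).
\end{align*}
Say that $K$ is a \emph{complete intersection modulo $\U_0$} if $L_jK\in\U_0$ for
all $j\geq2$. These modules vanish if $K$ is, as an algebra, a Hopf algebra or the
quotient of a free graded commutative algebra by a regular sequence, possibly
infinite.

\begin{thm}\label{thm:main}
Let $X$ be a connected space such that $H^*X$ has finite transcendence degree.
The following are equivalent:
\begin{enumerate}
\item\label{c:U0} $QH^*X\in\U_0$;
\item\label{c:q} $q_X\leq\id$;
\item\label{c:v} $v_X-\id$ is bounded;
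\item\label{c:h} $h_X-\id$ is bounded;
\item\label{c:l} $\ell_X-\id$ is bounded;
\item\label{c:ci} $q_X-\id$ is bounded and $H^*X$ is a complete intersection
modulo $\U_0$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:old} is contained in the case of transcendence degree zero.
Indeed, if $\tilde H^*X$ is nilpotent then $(H^*X)_V=T_VH^*X$. By Lemmas
\ref{lem:profile} and \ref{lem:KV}, it follows that $[v_X]=[w_X]$ and that
(\ref{c:U0}) is equivalent to $H^*X\in\U_0$.

Some hypothesis is necessary in Theorem \ref{thm:main}, as $K(\Z/p,2)$ shows. The
next result identifies it exactly.

\begin{thm}\label{thm:dichotomy}
Let $X$ be any connected space satisfying one of the conditions
(\ref{c:q})--(\ref{c:ci}). Then exactly one of the following holds:
\begin{itemize}
\item $QH^*X$ is locally finite;
\item for some elementary abelian $p$-group $V$ and some $m\geq2$, there is a map
$K(V,m)\to X$ which is non-zero in reduced cohomology.
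\end{itemize}
In the second case $H^*X$ has infinite transcendence degree.
\end{thm}

For complete intersections one can say more: the single value $q_X(1)$ determines
the position of $QH^*X$ in the Krull filtration.

\begin{thm}\label{thm:ci}
Let $X$ be a connected space such that $H^*X$ is a complete intersection modulo
$\U_0$, and let $n\in\N$. The following are equivalent:
\begin{enumerate}
\item[(a)] $q_X-\id$ is bounded and $q_X(1)\leq n$;
\item[(b)] $QH^*X\in\U_n$;
\item[(c)] $[\Sigma^iB,X]=0$ for all $i>n$, that is, $\Omega^{n+1}X$ is $B$-null.
\end{enumerate}
If they hold and $q_X(1)=n\geq1$, there is a map $K(\Z/p,n+1)\to X$ which is
non-zero in reduced cohomology.
\end{thm}

Condition (\ref{c:ci}) of Theorem \ref{thm:main} gives:

\begin{cor}\label{cor:conj}
Conjecture \ref{conj} holds when $H^*X$ is a complete intersection modulo $\U_0$,
even under the weaker hypothesis that $q_X-\id$ is bounded.
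\end{cor}

For instance, for $m\geq2$ and $e\geq1$, no space realizes the quotient of
$H^*K(\Z/p,m)$ by the $p^e$th powers of all classes of positive degree. This is
beyond the bounds of Theorem \ref{thm:old} once $m\geq3$. We do not prove
Conjecture \ref{conj} for general algebras; Example \ref{exam:veronese} shows
where the argument stops.

The closest earlier results are the following. The equivalence of (b) and (c) is
due to Dwyer and Wilkerson \cite{DW90} for $n=0$, and to Castellana, Crespo and
Scherer \cite[Theorem 5.3]{CCS07} for $H$-spaces with $T_VH^*X$ of finite type.
Theorem \ref{thm:ci} replaces the $H$-structure by a property of the cohomology
ring. At $p=2$, Powell \cite{P15} obtained non-realization results for algebras
with trivial cup square by studying two layers of the nilpotent filtration; they
cover the case $p=2$, $e=1$ of the above example.

The use of $K(\Z/p,2)$ as a test space comes from \cite{GS13}. To dispense with
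nilpotence, we compute the first non-trivial cohomology of a space of maps out of
$K(V,2)$. For complete intersections, the main point is a counting argument which
bounds the profile of the relations by that of the generators.

\bigskip

Sections \ref{sect:profile} and \ref{sect:maps} contain the required material on
profiles and mapping spaces. The functions $v_X$, $h_X$ and $\ell_X$ are studied
in Sections \ref{sect:K2}, \ref{sect:h} and \ref{sect:AQ} respectively, and the
theorems are deduced in Section \ref{sect:proofs}.

\section{Profile functions and the $T$-functor}\label{sect:profile}

Let $F$ be a functor from finite-dimensional $\Fp$-vector spaces to $\Fp$-vector
spaces. Its cross-effect $\ce_kF$ is the quotient of $F(\Fp^k)$ by the images of
the $k$ coordinate hyperplanes; it is also the intersection of the kernels of the
projections onto them. Put $\mathbf r:=\{1,\dots,r\}$. The increasing injections
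$\mathbf k\to\mathbf r$ induce
\begin{equation}\label{eq:cross}
F(\Fp^r)\cong\bigoplus_{S\subset\mathbf r}\ce_{|S|}F,
\end{equation}
and the polynomial degree of $F$ is $\deg F=\sup\{k\mid\ce_kF\neq0\}$.

We use the following standard facts \cite{La92,S94}. The functor $T_V$ is exact
and commutes with colimits, tensor products and suspension. One has
$T_{\Fp}=\id\oplus\bar T$, and the $k$th cross-effect of $V\mapsto T_VM$ is
$\bar T^kM$. A module $M$ lies in $\U_n$ if and only if $\bar T^{n+1}M=0$; for $M$
reduced, this holds if and only if $V\mapsto(T_VM)^0$ has degree at most $n$.
Finally, $\bar T$ preserves the $s$th stage $\Nil_s$ of the nilpotent filtration
of $\U$, whose objects vanish in degrees less than $s$.

\begin{lem}\label{lem:profile}
For $M\in\U$ and $t\in\N$,
$$
[w_M](t)=\sup\{k\mid\bar T^kM\text{ is non-zero in some degree}\leq t\}.
$$
In particular, $M\in\U_n$ if and only if $w_M\leq n$.
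\end{lem}

\begin{proof}
In degrees $\leq t$, the module $\bar T^kM$ has a finite filtration with quotients
$\Sigma^i\bar T^kR_iM$, $i\leq t$. These vanish if $k>[w_M](t)$. Conversely,
$w_M(i)$ is the supremum of the $k$ for which $(\bar T^kR_iM)^0\neq0$.
\end{proof}

For a connected $K\in\K$, the algebra of the Introduction is
$K_V=T_VK\otimes_{(T_VK)^0}\Fp$. It is connected and functorial in $V$, and
$K_0=K$ is a retract of it. By \cite[Lemma 6.4.2]{S94},
\begin{equation}\label{eq:Q}
Q(K_V)\cong T_VQK.
\end{equation}

\begin{lem}\label{lem:KV}
Let $K\in\K$ be connected.
\begin{enumerate}
\item $QK\in\U_0$ if and only if the functor $V\mapsto K_V$ is constant.
\item If $w_{QK}\leq\id$, then $V\mapsto K_V^t$ has degree at most $t$, for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
The split injection $K\to K_V$ is onto if and only if it is onto on
indecomposables, so (1) follows from \eqref{eq:Q}. For (2), Lemma
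\ref{lem:profile} shows that $V\mapsto Q(K_V)^s$ has degree at most $s$. The powers
of the augmentation ideal give a finite filtration of $K_V^t$. Each layer is a
quotient of a sum of functors $Q(K_V)^{s_1}\otimes\dots\otimes Q(K_V)^{s_m}$ with
$\sum s_i=t$, and these have degree at most $t$.
\end{proof}

\section{Mapping spaces and transcendence degree}\label{sect:maps}

A space is \emph{$p$-finite} if it has finitely many components, and the homotopy
groups of each are finite $p$-groups, almost all trivial. For a pointed connected
space $X$, the $p$-profinite completion provides a cofiltered diagram
$\{X_\alpha\}$ of pointed connected $p$-finite spaces under $X$, with
$H^*X\cong\operatorname{colim}H^*X_\alpha$ \cite{Mo96}. Its use in this subject is
due to Dehon and Gaudens \cite{DG03}.

For a complex $L$ of finite type, $\map(L,X)$ denotes the diagram of $p$-finite
spaces $\map(L,X_\alpha)$. Constructions on such diagrams are made for each
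$\alpha$. Cohomology is then the colimit over $\alpha$, and homotopy groups and
sets are the limit. In particular $[L,X]:=\lim\,[L,X_\alpha]$, for pointed
homotopy classes. A non-trivial class is called essential.

A cofiltered limit of non-empty finite sets is non-empty, so Puppe sequences
remain exact. The Hurewicz theorem holds in the form that a connected
$p$-profinite space has $\pi_i=0$ for all $i<c$ if and only if $\tilde H^i=0$ for
all $i<c$.

\begin{thm}\cite{La92,Mo96}\label{thm:Lannes}
There is a natural isomorphism $T_VH^*X\cong H^*\map(BV,X)$. In particular, a map
$BV\to X$ is essential if and only if it is non-zero in reduced cohomology.
\end{thm}

\begin{nota}
From now on $X$ is connected and $K:=H^*X$. Let $Y(V)$ be the component of the
constant map in $\map(BV,X)$, so that $H^*Y(V)=K_V$. For $k\geq1$, let $\Phi_k$ be
the component of the constant map in $\map_*(B^{\wedge k},X)$. Thus
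$\pi_i\Phi_k=[\Sigma^iB^{\wedge k},X]$ for $i\geq1$.
\end{nota}

\begin{lem}\label{lem:cube}
The space $\Phi_k$ is the total homotopy fibre of the cube $S\mapsto Y(\Fp^S)$,
$S\subset\mathbf k$. An essential map $B^{\wedge k}\to X$ remains essential on
$B^k$.
\end{lem}

\begin{proof}
For each $\alpha$, the total fibre is the union of those components of
$\map_*(B^{\wedge k},X_\alpha)$ which become null on $B^k$. The coordinate
projections give compatible sections of the maps in the cube. So the total fibre
is obtained by repeatedly taking the fibre of a map between connected spaces which
has a section, and it is therefore connected.
\end{proof}

We need the following form of the Eilenberg--Moore theorem (compare
\cite{Bo87,Lu11}). The cochains $C^*$ are regarded as an $E_\infty$-algebra over
$\Fp$.

\begin{prop}\label{prop:EM}\
\begin{enumerate}
\item The functor $C^*$ sends finite homotopy limits of $p$-finite spaces to
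homotopy colimits of $E_\infty$-algebras.
\item Let $Z^\bullet$ be a multicosimplicial $p$-finite space whose homotopy groups
vanish above a fixed degree. Then the natural map from the (direct sum) total
complex of $C^*Z^\bullet$ to $C^*\Tot\,Z^\bullet$ is a quasi-isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) it suffices to treat homotopy pullbacks. A finite $p$-group acts
nilpotently on $\Fp$-vector spaces, so this is Dwyer's convergence theorem
\cite{Dw74}, applied to each component of the base.

For (2), pass to the diagonal. Each $\Tot_s$ is a finite homotopy limit, and
$\Tot\simeq\Tot_s$ for large $s$. By (1), $C^*\Tot\,Z^\bullet$ is the geometric
realization of the simplicial $E_\infty$-algebra $C^*Z^\bullet$. Realizations are
computed on underlying complexes.
\end{proof}

The maps constructed below all have the following property.

\begin{defi}
For an elementary abelian $p$-group $W$, a class $a\in H^m(BW;V)$ is
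\emph{decomposable} if it lies in $(\tilde H^*BW)^2\otimes V$. A map
$f\colon K(V,m)\to X$ is \emph{detected by products} if $f\circ a\colon BW\to X$
is essential for some $W$ and some decomposable $a$.
\end{defi}

Such a map is non-zero in reduced cohomology, by Theorem \ref{thm:Lannes}.

\begin{prop}\label{prop:trdeg}
If some map $f\colon K(V,m)\to X$ is detected by products, then $K$ has infinite
transcendence degree.
\end{prop}

\begin{proof}
For $a\in H^m(BW;V)$, let $N(a)\subset W$ be the largest subspace $N$ such that
$(fa)^*\colon K\to H^*BW$ factors through $H^*B(W/N)$. For a linear map $\phi$ with
target $W$, one has $\phi^{-1}N(a)\subset N(\phi^*a)$. By \cite[Part II]{HLS93}, the
codimension of $N(a)$ is at most the transcendence degree of $K$.

Suppose that the latter is finite, and choose a decomposable $a$ for which this
codimension $r$ is maximal. By hypothesis $r>0$. After pulling back along
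$W\oplus\Fp\to W$, we may assume that $N(a)\neq0$.

Let $g\in GL(W)$ and write $g^*a-2a=\sum x_iy_i\otimes v_i$, with $x_i,y_i$ of
positive degree. On $W\oplus W$, the decomposable class
$$
b:=a\times1+1\times a+\sum(x_i\times y_i)\otimes v_i
$$
restricts to $a$ on both summands and to $g^*a$ on the diagonal. The subspace
$N(b)$ has codimension at most $r$. Its intersection with either summand is
contained in $N(a)$ and has codimension at most $r$ in $W$, so it equals $N(a)$.
Hence $N(b)\supset N(a)\oplus N(a)$. Restricting to the diagonal gives
$N(a)\subset N(g^*a)=g^{-1}N(a)$. Thus $N(a)$ is a non-zero proper subspace
stable under $GL(W)$, which is absurd.
\end{proof}

\section{Maps out of $K(V,2)$}\label{sect:K2}

\begin{nota}\label{nota:mu}
Let $S^1\to B$ represent a generator of $\pi_1B$. Let
$\mu\colon B\wedge B\to K(\Z/p,2)$ be the product of the fundamental classes, with
sign chosen so that its restriction to $S^1\wedge B$ is the canonical map
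$\Sigma B\to K(\Z/p,2)$.
\end{nota}

\begin{prop}\label{prop:v}
Suppose that $v_X-\id$ is bounded and that $QK\notin\U_0$. Then $v_X\leq\id$ and,
for some $d\geq1$, there is a map $K(\Fp^d,2)\to X$ which is detected by products.
\end{prop}

\begin{proof}
Let $A^s$ be the functor $V\mapsto K_V^s$. By Lemma \ref{lem:KV}, there are pairs
$(k,s)$ with $k\geq1$ and $\ce_kA^s\neq0$. By hypothesis $k-s$ is bounded on such
pairs. Choose one, $(d,t)$, with $d-t$ maximal, and a non-zero class
$x\in\ce_dA^t\subset H^tY(\Fp^d)$. Put $\mathcal M:=\map(K(\Fp^d,2),X)$.

\emph{Step 1: $x$ gives a non-zero class of $H^{t-d}\mathcal M$.}
The bar construction presents $K(\Z/p,2)$ as the realization of
$[k]\mapsto B(\Fp^k)$. So $\mathcal M$ is the totalization of the $d$-fold
cosimplicial space $\map(B(\Fp^{k_1}\oplus\dots\oplus\Fp^{k_d}),X)$. The term of
degree zero is the connected space $X$, so each term may be replaced by its
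component $Y(\Fp^{k_1+\dots+k_d})$.

Apply Proposition \ref{prop:EM}(2) for each $\alpha$, pass to the colimit, and
filter the normalized total complex by $k=\sum k_i$. The degeneracies are the
inclusions of the coordinate hyperplanes, so there is a spectral sequence
$$
E^1_{k,s}=\bigoplus_{k_1+\dots+k_d=k}\ce_kA^s\ \Longrightarrow\ H^{s-k}\mathcal M,
\qquad d^r\colon E^r_{k,s}\to E^r_{k-r,s-r+1}.
$$
It converges, as the filtration is increasing, exhaustive and bounded below. By
the choice of $(d,t)$,
\begin{equation}\label{eq:vanish}
E^1_{k,s}=0\quad\text{if }k\geq1\text{ and }s-k<t-d.
\end{equation}

Place $x$ in multidegree $(1,\dots,1)$. The two face maps $\Fp\to0$ coincide, so
the simplicial differentials vanish in this multidegree. A cocycle representing
$x$ is therefore a cycle of the total complex. By \eqref{eq:vanish}, $x$ is not
hit by any differential. It thus defines a non-zero class
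$\bar x\in H^{t-d}\mathcal M$. In particular $t\geq d$, which proves that
$v_X\leq\id$.

\emph{Step 2: $\bar x$ comes from $\mathcal N:=\map(B^d\times B^d,X)$.}
Up to sign, $\bar x$ is obtained by pulling $x$ back along the structure map
$(\Delta^1)^d\times\mathcal M\to Y(\Fp^d)$ of the totalization, and taking the
slant product with the fundamental chain of $(\Delta^1)^d$. This structure map
factors through $(S^1)^d\times\mathcal M$, where it is adjoint to restriction
along $(S^1\times B)^d\to(\Sigma B)^d\to K(\Fp^d,2)$. By Notation \ref{nota:mu},
it is therefore homotopic to the composite
$$
(S^1)^d\times\mathcal M\xrightarrow{\,1\times\rho\,}(S^1)^d\times\mathcal N
\xrightarrow{\ e\ }\map(B^d,X).
$$
Here $\rho$ is restriction along the decomposable class
$a\colon B^d\times B^d\to K(\Fp^d,2)$ given by $d$ copies of $\mu$, and $e$ is
evaluation in the first variable.

Lift $x$ to a class $\tilde x\in H^t\map(B^d,X)$ and set
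$y:=e^*\tilde x/[(S^1)^d]\in H^{t-d}\mathcal N$. Then $\rho^*y=\pm\bar x\neq0$.
Moreover $y$ vanishes on the constant maps $X\subset\mathcal N$, because there $e$
is independent of the point of $(S^1)^d$.

\emph{Step 3: $t=d$.} Suppose that $t>d$. Then $H^0\mathcal M=\Fp$ by
\eqref{eq:vanish}, so $\rho^*$ factors through
$H^*\mathcal N\otimes_{H^0\mathcal N}\Fp=K_{\Fp^{2d}}$. The image of $y$ in
$A^{t-d}(\Fp^{2d})$ is thus non-zero, and it maps to zero in $A^{t-d}(0)$. By
\eqref{eq:cross}, $\ce_kA^{t-d}\neq0$ for some $k\geq1$. Since $k-(t-d)>d-t$, this
contradicts the choice of $(d,t)$.

Hence $y$ has degree zero. It is a function on $\pi_0\mathcal N$ which vanishes at
the constant map, but not on the whole image of $\pi_0\mathcal M$. So $f\circ a$ is
essential for some $f\colon K(\Fp^d,2)\to X$.
\end{proof}

\section{The homotopy profile}\label{sect:h}

Call a pointed complex $L$ of finite type \emph{negligible} if $[\Sigma^iL,X]$ is
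trivial for all $i\geq0$. In the next two statements, infinite unions are allowed
provided that the connectivity of the pieces tends to infinity. They follow from
the Puppe sequence, since each $X_\alpha$ has only finitely many non-trivial
homotopy groups.
\begin{enumerate}
\item[(N1)] A map $L\to X$ extends over any complex obtained from $L$ by
successively attaching cones on spaces $L_j$ with $[L_j,X]$ trivial.
\item[(N2)] A complex having a filtration with negligible quotients is negligible.
In particular, if $\Sigma^aL$ is negligible and the cells of $L'$ other than the
base point have dimension $\geq a$, then $L\wedge L'$ is negligible.
\end{enumerate}

Recall also Milnor's construction: for a topological group $G$, the space $BG$ is
obtained from $\Sigma G$ by attaching cones on $\Sigma^{j-1}G^{\wedge j}$, for
$j\geq2$. The first half of the next proof adapts the obstruction theory of
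\cite{GS13,NGPS}. The second half is a form of an argument familiar from
Bousfield's nullification tower \cite{Bo94}.

\begin{prop}\label{prop:h}
Suppose that $h_X-\id$ is bounded, and put $n:=h_X(1)$. Then $\pi_i\Phi_k=0$
whenever $i,k\geq1$ and $i+k>n+1$. If $n\geq1$, there is a map
$K(\Z/p,n+1)\to X$ which is detected by products.
\end{prop}

\begin{proof}
Suppose that the first assertion fails. Among the pairs $i,k\geq1$ with $i+k>n+1$
and $\pi_i\Phi_k\neq0$, choose one with $k-i$ maximal. By the definition of $n$,
one has $i\geq2$. Take an essential map
$$
\varphi\colon\Sigma^{i-1}(\Sigma B)\wedge B^{\wedge(k-1)}\to X.
$$
The obstructions to extending it over
$\Sigma^{i-1}K(\Z/p,2)\wedge B^{\wedge(k-1)}$ lie in the groups
$\pi_{i+j-2}\Phi_{k+j-1}$, $j\geq2$. These vanish by maximality, so an extension
exists. Restricting it along $\mu$ gives an element of $\pi_{i-1}\Phi_{k+1}$,
which is non-zero since it restricts in turn to $\varphi$. This contradicts
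maximality.

In particular $\Sigma^{n+1}B$ is negligible. Now let $n\geq1$. If $[\Sigma^nB,X]$
were trivial, then $\Sigma^nB$ would be negligible, and so would
$B\wedge\Sigma B^{\wedge(n-1)}$ by (N2). But $\pi_1\Phi_n\neq0$. So there is an
essential map $f_1\colon\Sigma^nB\to X$.

Write $E_m:=K(\Z/p,m)$. We show by induction on $1\leq m\leq n+1$ that
$\Sigma^{n+2-m}E_m$ is negligible and that $f_1$ extends to a map
$f_m\colon\Sigma^{n+1-m}E_m\to X$. Assume this for some $m\leq n$. The space
$\Sigma^{n-m}E_{m+1}$ is obtained from $\Sigma^{n+1-m}E_m$ by attaching cones on
$$
E_m\wedge\Sigma^{n-m+j-1}E_m^{\wedge(j-1)},\qquad j\geq2.
$$
The second factor has cells in dimensions at least $n+1\geq n+2-m$, so these
spaces are negligible by (N2). Hence $f_m$ extends, by (N1), and
$\Sigma^{n+1-m}E_{m+1}$ is negligible, by (N2).

Finally, the map $\Sigma^nB\to E_{n+1}$ factors as
$(S^1)^{\wedge n}\wedge B\to B^{\wedge(n+1)}\to E_{n+1}$, where the second map is a
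multiple of the product of the fundamental classes. So $f_{n+1}$ is essential on
$B^{\wedge(n+1)}$, and hence on $B^{n+1}$ by Lemma \ref{lem:cube}.
\end{proof}

\section{Using the derived indecomposables}\label{sect:AQ}

In this section algebras are connected and graded commutative. The free such
algebra on a graded vector space $W$ is $\Sym(W)$; it is polynomial when $p=2$.
The derived indecomposables of an algebra $A$ are $L_jA:=\pi_jQP_\bullet$, for any
simplicial resolution $P_\bullet\to A$ by free algebras \cite{Bo70,Qu70}.

As in \cite{Mi84}, let $G_\bullet\to K$ be the cotriple resolution by free
connected unstable algebras. Each $G_m$ is a tensor product of algebras
$H^*K(\Z/p,i)$, $i\geq1$, and so is each $(G_m)_V$. All of these are free as
algebras. Thus $L_jK=\pi_jQG_\bullet$ is an unstable module.

\begin{lem}\label{lem:TL}
The map $(G_\bullet)_V\to K_V$ is a resolution, and $L_j(K_V)\cong T_VL_jK$
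naturally in $V$.
\end{lem}

\begin{proof}
By exactness, $T_VG_\bullet\to T_VK$ is a resolution, as is its part of degree
zero. Every module over a $p$-Boolean algebra is flat, so the tensor products
defining $(G_\bullet)_V$ and $K_V$ are derived tensor products. This gives the
first statement, and the second follows from \eqref{eq:Q}.
\end{proof}

\begin{prop}\label{prop:Hurewicz}
Let $k,c\geq1$, and suppose that $\bar T^kL_jK$ vanishes in degrees less than
$c+j$, for all $j\geq0$. Then $\Phi_k$ is $(c-1)$-connected, and $(\bar T^kQK)^c$
embeds in $H^c\Phi_k$. In particular, $h_X\leq\ell_X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cube} and Proposition \ref{prop:EM}(1), $C^*\Phi_k$ is the total
cofibre of the cube of augmented $E_\infty$-algebras $C^*Y(\Fp^S)$; that is, it is
an iterated derived tensor product with $\Fp$. Filter each $C^*Y(\Fp^S)$ by its
truncations $\tau^{\leq t}$, $t\geq0$. This filtration is natural and
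multiplicative, and passage to the associated graded commutes with derived tensor
products. So $C^*\Phi_k$ has an increasing exhaustive filtration whose associated
graded is the derived total cofibre of the cube of graded algebras $K_{\Fp^S}$.

We compute the latter using Lemma \ref{lem:TL}. Fix $m$. Lifting the cross-effects
of the indecomposables to those of the algebra, one obtains from \eqref{eq:cross}
isomorphisms
$$
(G_m)_{\Fp^S}\cong\bigotimes_{S'\subset S}\Sym\big(\bar T^{|S'|}QG_m\big),
$$
compatible with inclusions of subsets $S$. The derived total cofibre of this cube
is therefore the ordinary one. This is the quotient $D_m$ of $(G_m)_{\Fp^k}$ by
the augmentation ideals of the proper faces. It is natural in $m$, and it is a
free algebra with $QD_m=\bar T^kQG_m$. We obtain a convergent spectral sequence
$$
(\pi_jD_\bullet)^t\ \Longrightarrow\ H^{t-j}\Phi_k,
$$
whose differentials lower $t$. The term $\Fp$ with $t=0$ splits off.

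Filter $D_\bullet$ by the powers of its augmentation ideal. The filtration is
finite in each internal degree, with quotients $\Sym^m(QD_\bullet)$. Since
$\pi_jQD_\bullet=\bar T^kL_jK$, the simplicial graded vector space $QD_\bullet$ is
homotopy equivalent to one whose part of internal degree $t$ is $(t-c)$-skeletal,
for each $t$. Skeletal dimensions add under tensor products and do not increase in
quotients. So, for this model, the part of internal degree $t$ in $\Sym^m$ is
$(t-mc)$-skeletal. Consequently
$$
(\pi_jD_\bullet)^t=0\quad\text{if }t>0\text{ and }t-j<c.
$$
This shows that $\tilde H^i\Phi_k=0$ for $i<c$. It also shows that
$(\pi_0D_\bullet)^c=(\bar T^kQK)^c$ neither supports nor receives a differential.

If $k>\ell_X(i)$, then Lemma \ref{lem:profile} shows that the hypothesis holds with
$c=i+1$. Hence $h_X(i)\leq\ell_X(i)$.
\end{proof}

\begin{exam}
Let $A$ be the quotient of a free algebra $P$ by a regular sequence spanning a
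graded vector space $R$. Then $A=P\otimes^{L}_{\Sym(R)}\Fp$, so $L_jA=0$ for
$j\geq2$. By Borel's theorem, finitely generated connected Hopf algebras are of
this form; arbitrary ones are filtered unions of these. More generally, if
$K'\to K$ is a map of connected unstable algebras with $QK'\in\U_0$, and $K$ is the
quotient of a free $K'$-algebra by a regular sequence, then $K$ is a complete
intersection modulo $\U_0$. Indeed $L_jK'\to L_jK$ is onto for $j\geq2$, and
$L_jK'\in\U_0$ by Lemmas \ref{lem:KV} and \ref{lem:TL}.
\end{exam}

The converse is classical \cite{Bo70,Qu70}. We need it in the following form,
where $\bar P$ denotes the augmentation ideal.

\begin{lem}\label{lem:regular}
Let $P\to A$ be a surjection of algebras with kernel $J$. Suppose that
$L_jP\to L_jA$ is bijective for $j\neq1$ and injective for $j=1$. Then
$J\subset\bar P^2$, and $J/\bar PJ\cong L_1A/L_1P$ naturally. If $R\subset J$ is a
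graded complement to $\bar PJ$, then $\Sym(R)\to P$ is injective.
\end{lem}

\begin{proof}
The first assertions follow from the transitivity sequence
$$
L_1P\to L_1A\to J/\bar PJ\to QP\to QA\to0.
$$
Its continuation to the left shows that the derived indecomposables of $A$
relative to $P$ consist of $J/\bar PJ$, in simplicial degree one. Those of
$P\otimes^L_{\Sym(R)}\Fp$ relative to $P$ consist of $R$, in the same degree. So
the map $P\otimes^L_{\Sym(R)}\Fp\to A$ is an isomorphism on derived
indecomposables. It is therefore a weak equivalence, as one sees by filtering free
models by the powers of their augmentation ideals. Thus
$\Tor_1^{\Sym(R)}(P,\Fp)=0$, and $P$ is a free $\Sym(R)$-module.
\end{proof}

The key step is that, in a complete intersection, a relation in the $k$th
cross-effect must involve a generator from the $k$th cross-effect.

\begin{prop}\label{prop:count}
Let $K$ be a complete intersection modulo $\U_0$ and let $k\geq1$. If $\bar T^kQK$
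vanishes in degrees less than $c$, then $\bar T^kL_1K$ vanishes in degrees less
than $c+1$.
\end{prop}

\begin{proof}
For $m\geq1$, choose a graded subspace $W_m$ of the $m$th cross-effect of
$V\mapsto K_V$ which maps isomorphically onto $\bar T^mQK$. For a non-empty
$S\subset\mathbf r$, let $W_S\subset K_{\Fp^r}$ be the image of $W_{|S|}$ under the
increasing injection with image $S$. Consider
$$
P_r:=K\otimes\Sym\Big(\bigoplus_{\emptyset\neq S\subset\mathbf r}W_S\Big)
\longrightarrow K_{\Fp^r},
$$
with kernel $J_r$. These maps are compatible with increasing injections
$\mathbf k\to\mathbf r$. By \eqref{eq:cross} and \eqref{eq:Q}, they are
isomorphisms on indecomposables. For $j\geq1$, the map induced on $L_j$ is the
split injection $L_jK\to T_{\Fp^r}L_jK$, which is bijective for $j\geq2$ by
hypothesis. So Lemma \ref{lem:regular} applies, and
$$
J_r/\bar P_rJ_r\cong\bigoplus_{\emptyset\neq S\subset\mathbf r}\bar T^{|S|}L_1K.
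$$

Suppose that $\bar T^kL_1K$ has a non-zero element of degree at most $c$, and
represent it by $z\in J_k$. As $z$ is decomposable, it is a polynomial in finitely
many homogeneous elements of degree less than $c$, taken from $K$ and from the
spaces $W_S$, $S\subset\mathbf k$. By hypothesis, none of them comes from
$W_{\mathbf k}$.

Each $k$-element subset $S\subset\mathbf r$ gives a copy $z_S\in J_r$ of $z$. These
$\binom rk$ elements are linearly independent in $J_r/\bar P_rJ_r$, since they are
non-zero in distinct summands. By Lemma \ref{lem:regular}, they freely generate a
subalgebra of $P_r$. On the other hand, they all lie in a subalgebra generated by
$N_r$ homogeneous elements, where
$$
N_r\leq C\sum_{m<k}\binom rm
$$
and $C$ is independent of $r$.

This forces $\binom rk\leq N_r$. If $p=2$ or $z$ has even degree, it follows from
the algebraic independence of the $z_S$. Otherwise every monomial in a $z_S$
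contains one of the generators of odd degree, so that any product of more than
$N_r$ of the $z_S$ vanishes. The inequality is false for large $r$.
\end{proof}

\begin{cor}\label{cor:equal}
If $K$ is a complete intersection modulo $\U_0$, then $\ell_X=[q_X]=[h_X]$.
\end{cor}

\begin{proof}
For $k\geq1$, let $c_k$ be the lowest degree in which $\bar T^kQK$ is non-zero, so
that $1\leq c_k\leq\infty$. By Proposition \ref{prop:count}, $\bar T^kL_jK$
vanishes in degrees less than $c_k+j$ for all $j$. By Proposition
\ref{prop:Hurewicz}, the lowest non-trivial homotopy group of $\Phi_k$ is in degree
$c_k$. Using Lemma \ref{lem:profile}, each of the three functions therefore takes
the value $\sup\{k\geq1\mid c_k\leq i\}$ at $i$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:dichotomy} and \ref{thm:ci}}
\label{sect:proofs}

The first part of the following is the criterion of Dwyer and Wilkerson
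\cite{DW90}.

\begin{lem}\label{lem:DW}
One has $QK\in\U_0$ if and only if $h_X=0$. In this case $q_X=v_X=\ell_X=0$, all
$L_jK$ are locally finite, and $K(V,m)$ is negligible for all $V$ and all $m\geq2$.
\end{lem}

\begin{proof}
If $h_X=0$, then $\tilde H^*\Phi_1=0$. The Serre spectral sequence of
$Y(\Fp)\to X$ gives $K_{\Fp}=K$, so $\bar TQK=0$.

Conversely, let $QK\in\U_0$. Then $V\mapsto K_V$ is constant, so $q_X=v_X=0$, and
$\bar TL_jK=0$ by Lemma \ref{lem:TL}. Hence $h_X\leq\ell_X=0$. The space
$\Sigma BV$ is a finite wedge of spaces $\Sigma B^{\wedge k}$, so it is negligible.
Milnor's construction and (N2) show inductively that $K(V,m)$ is negligible for
$m\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The two cases exclude each other, by Lemma \ref{lem:DW}. Lemma \ref{lem:KV} gives
$(\ref{c:q})\Rightarrow(\ref{c:v})$. Corollary \ref{cor:equal} gives
$(\ref{c:ci})\Rightarrow(\ref{c:l})$, and Proposition \ref{prop:Hurewicz} gives
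$(\ref{c:l})\Rightarrow(\ref{c:h})$. So we may assume (\ref{c:v}) or (\ref{c:h}).

Suppose that $QK\notin\U_0$. Under (\ref{c:v}), Proposition \ref{prop:v} provides a
map which is detected by products. Under (\ref{c:h}), Lemma \ref{lem:DW} gives
$h_X\neq0$. The first part of Proposition \ref{prop:h} then forces $h_X(1)\geq1$,
and the second part provides such a map. In both cases, Proposition
\ref{prop:trdeg} shows that the transcendence degree is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (\ref{c:U0}) implies all the others, by Lemma \ref{lem:DW}. Each of them
implies (\ref{c:U0}), by Theorem \ref{thm:dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
By Corollary \ref{cor:equal}, $[q_X]=[h_X]$, and in particular $q_X(1)=h_X(1)$.
So Proposition \ref{prop:h} gives (a)$\Rightarrow$(c), as well as the last
assertion. If (c) holds, then $\Sigma^iB^{\wedge k}$ is negligible for $i\geq1$ and
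$k>n$, by (N2). Thus $h_X\leq n$, so $q_X\leq n$, which is (b) by Lemma
\ref{lem:profile}. Clearly (b) implies (a).
\end{proof}

The last example shows that the hypothesis of Theorem \ref{thm:ci} cannot be
dropped.

\begin{exam}\label{exam:veronese}
Let $p$ be odd and let $X$ be the Borel construction for the action of $\{\pm1\}$
on $K(\Z/p,2)$. Then
$$
K_V=\big(H^*K(\Z/p,2)\otimes H^*BV^*\big)^{\{\pm1\}},
$$
where $-1$ changes the sign of each primitive element. The invariants are
generated by products of two primitives, and the primitives form a functor of
degree one in $V$. Moreover $K_V^1=0$ and $K_V^2=\Lambda^2V$. So $q_X(1)=0$,
$q_X(2)=2$ and $q_X\leq2$. Thus (a) holds with $n=0$, whereas (b) fails.

Each $Y(V)$ is simply connected, so $h_X(1)=0$. By Proposition \ref{prop:h} and
Lemma \ref{lem:DW}, the function $h_X-\id$ is unbounded. This space is covered by
Section \ref{sect:K2}, since $q_X\leq\id$, but not by Sections \ref{sect:h} and
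\ref{sect:AQ}. For $K(\Z/p,3)$ the situation is reversed.
\end{exam}

\begin{rmq}
In particular, boundedness of $q_X$ does not by itself imply that of $h_X-\id$,
which is why the method does not give all of Conjecture \ref{conj}. We do not know
whether Theorem \ref{thm:dichotomy} holds under the sole assumption that
$q_X-\id$ is bounded; this would imply the conjecture.
\end{rmq}

\begin{thebibliography}{NGPS16}

\bibitem[Bo70]{Bo70} A.~K. Bousfield, \emph{Nice homology coalgebras}, Trans.
Amer. Math. Soc. \textbf{148} (1970), 473--489.

\bibitem[Bo87]{Bo87} A.~K. Bousfield, \emph{On the homology spectral sequence of a
cosimplicial space}, Amer. J. Math. \textbf{109} (1987), 361--394.

\bibitem[Bo94]{Bo94} A.~K. Bousfield, \emph{Localization and periodicity in
unstable homotopy theory}, J. Amer. Math. Soc. \textbf{7} (1994), 831--873.

\bibitem[CCS07]{CCS07} N. Castellana, J.~A. Crespo and J. Scherer,
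\emph{Deconstructing Hopf spaces}, Invent. Math. \textbf{167} (2007), 1--18.

\bibitem[DG03]{DG03} F.-X. Dehon and G. Gaudens, \emph{Espaces profinis et
probl\`emes de r\'ealisabilit\'e}, Algebr. Geom. Topol. \textbf{3} (2003),
399--433.

\bibitem[Dw74]{Dw74} W.~G. Dwyer, \emph{Strong convergence of the
Eilenberg--Moore spectral sequence}, Topology \textbf{13} (1974), 255--265.

\bibitem[DW90]{DW90} W.~G. Dwyer and C.~W. Wilkerson, \emph{Spaces of null
homotopic maps}, Ast\'erisque \textbf{191} (1990), 97--108.

\bibitem[GS13]{GS13} G. Gaudens and L. Schwartz, \emph{Applications depuis
$K(\Z/p,2)$ et une conjecture de N.~Kuhn}, Ann. Inst. Fourier \textbf{63} (2013),
763--772.

\bibitem[HLS93]{HLS93} H.-W. Henn, J. Lannes and L. Schwartz, \emph{The categories
of unstable modules and unstable algebras over the Steenrod algebra modulo
nilpotent objects}, Amer. J. Math. \textbf{115} (1993), 1053--1106.

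\bibitem[K95]{K95} N.~J. Kuhn, \emph{On topologically realizing modules over the
Steenrod algebra}, Ann. of Math. \textbf{141} (1995), 321--347.

\bibitem[La92]{La92} J. Lannes, \emph{Sur les espaces fonctionnels dont la source
est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES
\textbf{75} (1992), 135--244.

\bibitem[Lu11]{Lu11} J. Lurie, \emph{Derived algebraic geometry XIII: rational and
$p$-adic homotopy theory}, preprint, 2011.

\bibitem[Mi84]{Mi84} H. Miller, \emph{The Sullivan conjecture on maps from
classifying spaces}, Ann. of Math. \textbf{120} (1984), 39--87.

\bibitem[Mo96]{Mo96} F. Morel, \emph{Ensembles profinis simpliciaux et
interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France
\textbf{124} (1996), 347--373.

\bibitem[NGPS]{NGPS} Nguyen The Cuong, G. Gaudens, G. Powell and L. Schwartz,
\emph{On non-realization results and conjectures of N.~Kuhn}, arXiv:1402.2617.

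\bibitem[P15]{P15} G. Powell, \emph{Essential extensions, the nilpotent filtration
and the Arone--Goodwillie tower}, arXiv:1505.02432.

\bibitem[Qu70]{Qu70} D. Quillen, \emph{On the (co-)homology of commutative rings},
Proc. Sympos. Pure Math. \textbf{17}, Amer. Math. Soc., 1970, 65--87.

\bibitem[S94]{S94} L. Schwartz, \emph{Unstable modules over the Steenrod algebra
and Sullivan's fixed point set conjecture}, Chicago Lectures in Mathematics,
University of Chicago Press, 1994.

\end{thebibliography}
\end{document}
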